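# Homomorphisms of Alt₅ into reductive groups in all characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig counted the homomorphisms from the alternating group of degree 5 to a simply laced adjoint group that realize a given regular triple of conjugacy classes, in characteristic 0 or at least 7. We prove his formula, for completely reducible homomorphisms, in every type and every characteristic. We show that such a homomorphism is determined by the semisimple classes of its lift to the simply connected cover, and we classify the irreducible ones. The main tool is a form of Scott's inequality valid for all semisimple groups in all characteristics.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p\ge0$, and let
$$\mathcal A=\langle x_2,x_3,x_5\mid x_2^2=x_3^3=x_5^5=x_2x_3x_5=1\rangle\cong\mathrm{Alt}_5 .$$
The study of homomorphisms from $\mathcal A$ to a connected reductive group reduces to the adjoint case [Lu, 1.2]. So let $G$ be adjoint semisimple, with simply connected cover $\tilde G$. Put $Z=Z(\tilde G)(k)$ and $N=|Z|$.

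A *triple* $C=(C_2,C_3,C_5)$ consists of conjugacy classes of $G$ with $g^n=1$ for $g\in C_n$. It is *regular* if $\sum\dim C_n=2\dim G$. Let $N_n$ be the number of components of the centralizer of the semisimple part of an element of $C_n$. A homomorphism $\psi:\mathcal A\to G$ has *type $C$* if $\psi(x_n)\in C_n$ for all $n\ne p$.

Following Serre, a homomorphism is *irreducible* if its image lies in no proper parabolic subgroup. It is *completely reducible* (cr) if, whenever its image lies in a parabolic subgroup, it lies in a Levi factor of that subgroup.

If $p\notin\{2,3,5\}$, every homomorphism from $\mathcal A$ is cr, and "irreducible" is Lusztig's "regular". In general the cr classes are the closed orbits in $\mathrm{Hom}(\mathcal A,G)$. We do not classify the other orbits. For $p=2$ there can be infinitely many.

### Known results

Following work of Frey [Fr] and a strategy of Serre, Lusztig proved the following [Lu, Theorem 4.5]. If $G$ is simply laced, $p\notin\{2,3,5\}$ and $C$ is regular, there are exactly $N/(N_2N_3N_5)$ conjugacy classes of homomorphisms of type $C$.

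Over $\mathbb C$, Jin and Wang [JW, Theorem 14.1] recently proved a uniform existence and uniqueness theorem of this kind for binary polyhedral groups, without the simply laced hypothesis. Uniqueness over $\mathbb C$ also follows from the connectedness theorem of [AMM]; see §4. We claim no novelty in characteristic $0$ or $p\ge7$.

For $p\in\{2,3,5\}$, work of Craven [Cr] and Litterick [Li] shows that subgroups $\mathrm{Alt}_5$ of the large exceptional groups lie in proper subgroups of positive dimension. It does not determine their conjugacy classes.

### New results

The following theorems hold for **every** $p$.

**Theorem A.** For any triple $C$, the number of conjugacy classes of cr homomorphisms $\mathcal A\to G$ of type $C$ is at most $N/(N_2N_3N_5)$. Equality holds if $C$ is regular. If $\psi$ is irreducible, the classes of the $\psi(x_n)$ form a regular triple.

Let $\Gamma=SL_2(5)$, the universal central extension of $\mathcal A$. Choose lifts $a,b,c$ of $x_2,x_3,x_5$ of orders $4,3,5$ with $abc=1$. Call $\psi:\Gamma\to\tilde G$ *admissible* if $\psi(-1)$ is central. Admissible homomorphisms correspond bijectively to homomorphisms $\mathcal A\to G$. The *Brauer datum* of $\psi$ is the triple of $\tilde G$-classes of the semisimple parts of $\psi(a),\psi(b),\psi(c)$.

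**Theorem B.** Admissible cr homomorphisms $\Gamma\to\tilde G$ with the same Brauer datum are conjugate.

**Theorem C.** For $G$ simple, the number of conjugacy classes of irreducible homomorphisms $\mathcal A\to G$ is given in Table 1. It is zero for types not listed. Over $\overline{\mathbb F}_p$, all of them lift to characteristic zero.

*Table 1.*

| Type | $p\ne2,3,5$ | $p=2$ | $p=3$ | $p=5$ |
|---|---|---|---|---|
| $A_1$ | 2 | 2 | 2 | 1 |
| $A_2$ | 2 | 0 | 2 | 1 |
| $A_3$ | 2 | 1 | 1 | 1 |
| $A_4$ | 1 | 0 | 0 | 1 |
| $A_5$ | 1 | 0 | 1 | 0 |
| $B_2$ | 2 | 2 | 1 | 1 |
| $B_3$ | 3 | 2 | 3 | 0 |
| $B_4$ | 3 | 1 | 0 | 1 |
| $C_3$ | 3 | 2 | 1 | 1 |
| $C_4$ | 3 | 1 | 2 | 0 |
| $B_5,C_5$ | 2 | 0 | 1 | 0 |
| $B_6,C_6$ | 2 | 0 | 0 | 0 |
| $B_7,C_7$ | 1 | 0 | 0 | 0 |
| $D_4$ | 4 | 2 | 2 | 1 |
| $D_5$ | 2 | 1 | 1 | 0 |
| $D_6$ | 3 | 0 | 0 | 0 |
| $D_8$ | 1 | 0 | 0 | 0 |
| $G_2$ | 4 | 2 | 4 | 1 |
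| $F_4$ | 5 | 1 | 2 | 1 |
| $E_6$ | 2 | 0 | 2 | 0 |
| $E_7$ | 2 | 0 | 0 | 0 |
| $E_8$ | 1 | 0 | 0 | 0 |

In particular, in characteristics 2, 3 and 5 every subgroup $\mathrm{Alt}_5$ of $E_7$ or $E_8$ lies in a proper parabolic subgroup.

The proofs rest on a general result.

**Theorem D.** Let $G$ be any connected semisimple group over $k$. Suppose that $g_1,\dots,g_n$ have product $1$ and lie in no common proper parabolic subgroup. Let $K_i$ be the class of $g_i$. Then the variety
$$\{(y_i)\in K_1\times\dots\times K_n:\ y_1\cdots y_n=1\}$$
has dimension $\sum\dim K_i-\dim G$ at $(g_i)$. In particular, $\sum\dim K_i\ge2\dim G$.

When the $g_i$ have no common nonzero fixed vector in $\mathfrak g^*$, this is the classical tangent space computation of Weil and Scott [We, Sc]; see also [LLM]. Theorem D removes that hypothesis, which can fail in small characteristic.

## 2. Proof of Theorem D

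Let $\sigma_1,\dots,\sigma_n$ be automorphisms of a connected group $G$ with $\sigma_1\cdots\sigma_n=1$, and let $\Delta$ be the group they generate. Computing in $G\rtimes\Delta$, define
$$\phi_G:G^n\to G,\qquad (h_i)\mapsto\prod_i h_i\sigma_ih_i^{-1}.$$
Put $e=(1,\dots,1)$ and consider the inequality
$$\dim_e\phi_G^{-1}(1)\le(n-1)\dim G.\tag{$*$}$$

**Proposition 2.1.** If $G$ is semisimple and has no proper $\Delta$-stable parabolic subgroup, then $(*)$ holds.

*Proof.* We use induction on $\dim G$.

Inequality $(*)$ passes to products. It is also invariant under an equivariant isogeny $f:G_1\to G_2$. Indeed, $f^n$ is finite and flat, and the preimage of $\phi_{G_2}^{-1}(1)$ is $\phi_{G_1}^{-1}(\ker f)$, which agrees as a set with $\phi_{G_1}^{-1}(1)$ near $e$. So assume that $G$ is simply connected and that its simple factors all have the same type.

The image of $d_e\phi_G$ is $\sum_i\sigma_1\cdots\sigma_{i-1}(1-\sigma_i)\mathfrak g$. Its annihilator is $(\mathfrak g^*)^\Delta$. If this is zero, $\phi_G$ is smooth at $e$ and we are done. Assume it is nonzero.

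*Step 1: an ideal.* Give short roots squared length 1; in simply laced types all roots count as short. Write $h_\alpha=d\alpha^\vee(1)$. Call $G$ *special* if it has a root of squared length $p$.

If $G$ is not special, put $\mathfrak a=\mathfrak g$. If it is special, let $\mathfrak a$ be the ideal spanned by the $\mathfrak g_\alpha$ and $h_\alpha$ with $\alpha$ short.

In the special case we use the very special isogeny $G\to G'$ onto the simply connected group of dual type [CGP, §7.1]. Its kernel is characteristic, so $\Delta$ acts on $G'$. Its differential gives an exact sequence of $\Delta$-modules
$$0\to\mathfrak a\to\mathfrak g\to\mathfrak a'\to0,$$
where $\mathfrak a'$ is the corresponding ideal for $G'$. Replacing $G$ by $G'$ if necessary, we may assume in all cases that $(\mathfrak a^*)^\Delta\ne0$.

*Step 2: each $\Delta$-fixed vector $v$ in $\mathfrak g$ or $\mathfrak a^*$ is fixed by a maximal torus.* The orbit $Gv$ is closed. Otherwise Kempf's optimal parabolic subgroup [Ke], formed using an $\mathrm{Aut}(G)$-invariant norm, would be proper and $\Delta$-stable.

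It remains to see that $v$ is conjugate to a vector involving only the weight zero and positive roots. A limit under a cocharacter is then fixed by a maximal torus and lies in $Gv$.

For $\mathfrak g$, this holds because every element lies in a Borel subalgebra. For $\mathfrak g^*$, let $\mathfrak n$ be the Lie algebra of the unipotent radical of a Borel subgroup. Then $G\mathfrak n^\perp$ is closed. It is also dense, because $G\times\mathfrak t^*\to\mathfrak g^*$ is smooth at $(1,\xi)$ whenever all $\xi(h_\alpha)\neq0$. Such $\xi$ exist, since $h_\alpha\ne0$ in a simply connected group. The claim for $\mathfrak a^*$ follows from the surjection $\mathfrak g^*\to\mathfrak a^*$.

*Step 3: $\mathfrak g^\Delta$ annihilates $(\mathfrak a^*)^\Delta$.* By Step 2, an element $x\in\mathfrak g^\Delta$ lies in the Lie algebra of a torus. So it acts diagonalizably on $\mathfrak a^*$, and hence on the stable subspace $(\mathfrak a^*)^\Delta$.

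An eigenvector $\eta$ in this subspace is fixed by some maximal torus. Relative to that torus, $\eta$ has weight zero, whereas $x\eta$ has no component of weight zero. The eigenvalue is therefore zero.

*Step 4: a smaller group.* Choose $0\ne\xi\in(\mathfrak a^*)^\Delta$ and a maximal torus $T$ fixing it. Let $H$ be the reduced identity component of the stabilizer of $\xi$. It is $\Delta$-stable. Put
$$\Psi=\{\alpha:\mathfrak g_\alpha\subset\mathfrak a,\ \xi(h_\alpha)\ne0\},\qquad\mathfrak m=\bigoplus_{\alpha\in\Psi}\mathfrak g_\alpha .$$
Then $\Psi=-\Psi\ne\emptyset$.

No multiple $j\alpha$ with $j\ge2$ is a weight of $\mathfrak a^*$. So the root group $U_\alpha$ fixes $\xi$ exactly when $\mathfrak g_\alpha\xi=0$, that is, when $\alpha\notin\Psi$. Thus $H$ is a proper subgroup generated by $T$ and these root groups, and $\mathfrak g=\mathfrak h\oplus\mathfrak m$.

We claim that $\mathfrak m$ is $H$-stable. Suppose $\alpha\in\Psi$, $\beta\notin\Psi$, and $\gamma=\alpha+j\beta$ is a weight of $\mathfrak a$. Then $\gamma\ne0$, and
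$$|\gamma|^2h_\gamma=|\alpha|^2h_\alpha+j|\beta|^2h_\beta .$$
Here $|\alpha|^2\neq0$ in $k$. Either $|\beta|^2=0$ in $k$, or $h_\beta\in\mathfrak a$ and $\xi(h_\beta)=0$. Hence $\gamma\in\Psi$, proving the claim.

By conjugacy of the maximal tori of $H$, the space $\mathfrak m$ is also $\Delta$-stable. The form $\xi([x,y])$ on $\mathfrak m$ is nondegenerate and $\Delta$-invariant. By Step 3, $\mathfrak m^\Delta$ lies in its radical, so $\mathfrak m^\Delta=0$. Therefore
$$((\mathfrak g/\mathfrak h)^*)^\Delta\cong(\mathfrak m^*)^\Delta\cong\mathfrak m^\Delta=0.\tag{1}$$

*Step 5: induction.* By Borel–Tits [BT], a nontrivial connected $\Delta$-stable unipotent subgroup gives a proper $\Delta$-stable parabolic subgroup of $G$. Thus $H$ is reductive and has no proper $\Delta$-stable parabolic subgroup. By induction, $(*)$ holds for $H_{\rm der}$.

The torus $S=Z(H)^0$ has no nontrivial $\Delta$-fixed cocharacter, since that too would give a stable parabolic subgroup. As $\Delta$ acts on $S$ through a finite group, it fixes no nontrivial character either. So the homomorphism $\phi_S$ is surjective, and $(*)$ holds for $S$. The isogeny $S\times H_{\rm der}\to H$ now gives $(*)$ for $H$.

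By (1), the composite $G^n\to G\to G/H$ is smooth at $e$. Hence $Y=\phi_G^{-1}(H)$ is smooth at $e$, of dimension $(n-1)\dim G+\dim H$. The smooth subvariety $H^n\subset Y$ is locally cut out by $\dim_eY-n\dim H$ equations. Therefore
$$\dim_e\phi_G^{-1}(1)\le\dim_e\phi_H^{-1}(1)+\dim_eY-n\dim H\le(n-1)\dim G.\qquad\square$$

To deduce Theorem D, let $\sigma_i$ be conjugation by $g_i$. The orbit map $G^n\to\prod K_i$ is flat, and the preimage of the variety in the theorem is $\phi_G^{-1}(1)$. So $(*)$ gives the upper bound on its dimension. The lower bound holds because the variety is locally defined by $\dim G$ equations.

Finally, the centralizer of the tuple is finite, since it contains no nontrivial torus and, by Borel–Tits, no nontrivial connected unipotent group. So the variety contains an orbit of dimension $\dim G$ through $(g_i)$. ∎

## 3. Preliminaries

We use the following known facts.

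**(F1)** Conjugacy classes of cr homomorphisms from a finite group, and irreducibility, are unchanged by extension of algebraically closed fields. A cr homomorphism is irreducible in any minimal Levi subgroup containing its image [Ma, BMR]. We therefore take $k=\mathbb C$ or $\overline{\mathbb F}_p$, use split groups over $\mathbb Z$, and identify $\overline{\mathbb Q}_p$ with $\mathbb C$.

**(F2)** A homomorphism from a finite group to a reductive group over $\overline{\mathbb Q}_p$ can be conjugated into the $\overline{\mathbb Z}_p$-points. Reducing modulo $p$ and semisimplifying gives a well-defined cr class, which we call its *reduction* [BHKT, Theorem 4.8]. If $p$ does not divide the group order, reduction is a bijection on classes [La].

**(F3)** (Serre; see [Lu, 1.3].) Every virtual character $\chi$ of $\mathcal A$ satisfies
$$\sum_n\langle\chi|_{\langle x_n\rangle},1\rangle=\chi(1)+2\langle\chi,1\rangle.$$
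For $p\notin\{2,3,5\}$, a homomorphism is irreducible if and only if $\mathfrak g^{\mathcal A}=0$, if and only if its triple is regular.

**(F4)** (Lawther [Law2].) For $G$ adjoint, $\delta_n=\dim\{g:g^n=1\}$ is independent of $p$. It is the dimension of the class of $\rho^\vee(e^{2\pi i/n})$ in $G(\mathbb C)$. Applying (F3) to $\mathcal A$ inside a principal $PGL_2$ gives
$$\delta_2+\delta_3+\delta_5\le2\dim G.\tag{2}$$
So in a regular triple $\dim C_n=\delta_n$ for each $n$.

**(F5)** For $p\in\{2,3,5\}$, the variety $\{u:u^p=1\}$ contains a unique class of maximal dimension. This is read from the classification of unipotent classes [LS, Law1]. In classical types it is the largest class having the largest allowed Jordan type with blocks of size at most $p$. In types $G_2,F_4,E_6,E_7,E_8$ it is, respectively:

- for $p=2$: $\tilde A_1,\ A_1+\tilde A_1,\ 3A_1,\ 4A_1,\ 4A_1$;
- for $p=3$: $G_2(a_1),\ \tilde A_2+A_1,\ 2A_2+A_1,\ 2A_2+A_1,\ 2A_2+2A_1$;
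- for $p=5$: $G_2(a_1),\ F_4(a_3),\ A_4+A_1,\ A_4+A_2,\ A_4+A_3$.

**(F6)** The irreducible $k\Gamma$-modules are self-dual. We name them by dimension, with a prime denoting the twist by the outer automorphism $\iota$.

| | Orthogonal | Symplectic |
|---|---|---|
| $p\neq2,3,5$ | $\mathbf1,\mathbf3,\mathbf3',\mathbf4,\mathbf5$ | $\mathbf2,\mathbf2',\mathbf4_s,\mathbf6$ |
| $p=3$ | $\mathbf1,\mathbf3,\mathbf3',\mathbf4$ | $\mathbf2,\mathbf2',\mathbf6$ |
| $p=5$ | $\mathbf1,\mathbf3,\mathbf5$ | $\mathbf2,\mathbf4_s$ |

Here $-1$ acts nontrivially exactly on the symplectic modules.

For $p=2$ the irreducibles are $\mathbf1,\mathbf2,\mathbf2',\mathbf4$. The last three are symplectic, and of these only $\mathbf4$ has a nondegenerate invariant quadratic form. Modulo 2, $\mathbf3$ becomes $\mathbf1+\mathbf2'$ and $\mathbf5$ becomes $\mathbf1+\mathbf2+\mathbf2'$.

For a triple $C$, let $\mathcal S(C)$ be the set of triples of semisimple classes of $\tilde G$ lying over the semisimple parts of the $C_n$. The group $Z^\circ=\{(z_2,z_3,z_5)\in Z^3:z_2z_3z_5=1\}$ acts on it.

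**Lemma 3.1.** The set $\mathcal S(C)/Z^\circ$ has $N/(N_2N_3N_5)$ elements. Distinct Brauer data lie in distinct orbits.

*Proof.* The group $Z^3$ acts transitively on $\mathcal S(C)$. Write its stabilizer as $Z_2\times Z_3\times Z_5$. Centralizers of semisimple elements of $\tilde G$ are connected, so $|Z_n|=N_n$. Taking $n$th powers shows that $Z_n$ is killed by $n$. The orbits thus correspond to $Z/Z_2Z_3Z_5$, which has the stated order.

If $(z_n)\in Z^\circ$ carries one Brauer datum to another, each $z_n$ has $n$-power order. Their product is 1, so all are trivial. ∎

## 4. Characteristic zero

**Proposition 4.1.** Theorem B holds over $\mathbb C$.

*Proof.* Conjugate both homomorphisms into a maximal compact subgroup $K$, which is simply connected. Elements of $K$ that are conjugate in $\tilde G$ are conjugate in $K$.

By [AMM, Theorem 7.2], the multiplication map from a product of conjugacy classes of $K$ to $K$ has connected fibres. For our three classes, the fibre over 1 consists of homomorphisms from $\Gamma$. Orbits in $\mathrm{Hom}(\Gamma,K)$ are open, since $\Gamma$ is finite. So this fibre is a single orbit. ∎

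**Lemma 4.2.** Up to conjugacy and $\iota$, Table 2 lists the irreducible homomorphisms from $\mathcal A$ to exceptional adjoint groups over $\mathbb C$. Each factors through a subgroup $H$ of maximal rank and is described on the natural modules of the factors of $H$.

*Table 2.*

| $G$ | $H$ | Homomorphism | $\mathfrak g/\mathfrak h$ |
|---|---|---|---|
| $G_2$ | $A_2$ | $\mathbf3$ | $\mathbf3^{\oplus2}$ |
| $G_2$ | $A_1\tilde A_1$ | $(\mathbf2,\mathbf2')$ | $\mathbf2\otimes\mathbf4_s$ |
| $F_4$ | $B_4$ | $\mathbf4+\mathbf5$ | $(\mathbf2+\mathbf2')\otimes\mathbf4_s$ |
| $F_4$ | $B_4$ | $\mathbf1+\mathbf3+\mathbf5$ | $(\mathbf2\otimes\mathbf4_s)^{\oplus2}$ |
| $F_4$ | $A_2\tilde A_2$ | $(\mathbf3,\mathbf3')$ | $(\mathbf3\otimes(\mathbf1+\mathbf5))^{\oplus2}$ |
| $E_6$ | $A_1A_5$ | $(\mathbf2,\mathbf6)$ | $\mathbf2\otimes(\mathbf4_s+\mathbf6)^{\oplus2}$ |
| $E_7$ | $A_1D_6$ | $(\mathbf2,\mathbf1+\mathbf3+\mathbf3'+\mathbf5)$ | $\mathbf2\otimes(\mathbf4_s+\mathbf6+\mathbf6)^{\oplus2}$ |
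| $E_8$ | $D_8$ | $\mathbf1+\mathbf3+\mathbf3'+\mathbf4+\mathbf5$ | $(\mathbf2+\mathbf2')\otimes(\mathbf4_s+\mathbf6+\mathbf6)^{\oplus2}$ |

*Proof.* In each row neither $\mathfrak h$ nor $\mathfrak g/\mathfrak h$ has invariants, so the homomorphism is irreducible. In type $E$ the list is complete by [Lu, 1.10 and 4.6].

In $G_2$ and $F_4$, Kac coordinates give one class of maximal dimension of order 2 and one of order 3. For order 5 they give four such classes in $G_2$ and five in $F_4$. So there are four and five regular triples, respectively.

The listed homomorphisms and their twists give four and five distinct characters on the modules of dimensions 7 and 26. Proposition 4.1 shows that there are no others, and that every regular triple occurs. ∎

**Proposition 4.3.** Any three classes of $\tilde G(\mathbb C)$ lying over a regular triple $C$ contain elements with product 1.

*Proof.* We may assume $G$ is simple. We must show that every orbit in $\mathcal S(C)/Z^\circ$ contains a Brauer datum. For simply laced $G$ this follows from Lusztig's count, Lemma 3.1 and Proposition 4.1. Types $G_2$ and $F_4$ were just treated.

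In types $B$ and $C$ we have $N=N_2=2$, so it suffices to find one homomorphism of type $C$. The traces of the three classes on the natural module define a class function $\chi$ on $\mathcal A$ in type $B$. In type $C$, the involution lifts to an element with square $-1$. Lifting the other two classes to elements of odd order gives a class function $\chi$ on $\Gamma$ with $\chi(-g)=-\chi(g)$.

The restriction of $\chi$ to each cyclic subgroup is a character. Its restriction to a Sylow 2-subgroup is a virtual character. In type $B$ this holds because the involution has determinant 1. In type $C$ the restriction is a multiple of the two-dimensional character of $Q_8$.

By Brauer's characterization of characters, $\chi=\sum m_i\chi_i$ with $m_i\in\mathbb Z$. The $\chi_i$ are orthogonal in type $B$ and symplectic in type $C$. Apply (F3) to $\Lambda^2\chi$ or $S^2\chi$, respectively. Regularity gives $\sum m_i(m_i-1)=0$. So $\chi$ is the character of an orthogonal or symplectic representation, which has type $C$. ∎

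By (F2) and (F3), Proposition 4.1 and Lemma 4.2 also hold for $p\ge7$.

## 5. Lifting

The next argument is the dimension count familiar from the deformation theory of Galois representations. Theorem D supplies the bound on the special fibre.

**Proposition 5.1.** Let $M$ be split semisimple. Let $t_1,\dots,t_n\in M(\overline{\mathbb Z}_p)$ have finite order, and let $X_i$ be the schematic closure of the characteristic zero class of $t_i$. Every irreducible tuple $y\in\prod X_i(\overline{\mathbb F}_p)$ with product 1 lifts to a tuple in $\prod X_i(\overline{\mathbb Z}_p)$ with product 1.

*Proof.* Work over a finite extension $\mathcal O$ of $\mathbb Z_p$ over which everything is defined. Each $X_i$ is flat, of pure relative dimension $d_i$, say. Let $Y\subset\prod X_i$ be defined by the product condition. It is locally cut out by $\dim M$ equations, so
$$\dim\mathcal O_{Y,y}\ge1+\sum d_i-\dim M.$$

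The special fibre of $X_i$ consists of elements of bounded order. It is therefore a finite union of classes, each of dimension at most $d_i$. Irreducibility of a tuple is an open condition, since flag varieties are complete. By Theorem D, the special fibre of $Y$ has dimension at most $\sum d_i-\dim M$ at $y$.

So $y$ lies on a component of $Y$ that dominates $\operatorname{Spec}\mathcal O$. Such a component has a $\overline{\mathbb Z}_p$-point through $y$. ∎

For the rest of this section let $p\in\{2,3,5\}$. For simply connected $M$, fix an element $t_M\in M(\overline{\mathbb Z}_p)$ of $p$-power order with $t_M^p$ central and with class of dimension $\delta_p$. It exists by (F4).

**Proposition 5.2.** Let $\psi:\Gamma\to M(\overline{\mathbb F}_p)$ be admissible and irreducible. Then its triple in $M_{\rm ad}$ is regular. Moreover, $\psi$ lifts to an irreducible admissible homomorphism in characteristic zero that sends the generator over $x_p$ to a conjugate of $t_M$.

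*Proof.* By Theorem D and (2), the triple is regular and its classes have dimensions $\delta_n$.

The special fibre of the closure of the class of $t_M$ has dimension $\delta_p$ and lies in $\{u^p=1\}$. By (F5), it contains the image of the generator over $x_p$. For the other two generators, take the characteristic zero classes of the same order that reduce to the given classes.

Proposition 5.1 gives a lifted triple with product 1, and hence a homomorphism $\mathcal A\to M_{\rm ad}$. Its admissible lift differs from our triple by central elements of $2$-, $3$- and $5$-power order with product 1. These elements are trivial. The lift is irreducible by (F3). ∎

**Corollary 5.3.** Let $\psi,\psi':\Gamma\to\tilde G$ be admissible, with the same Brauer datum, and irreducible in the same Levi subgroup $L$. If $L=\tilde G$ or $p$ is odd, they are conjugate.

*Proof.* Lift both in $M=L_{\rm der}$, using the same $t_M$. The lifts are admissible for $\tilde G$: for odd $p$, an element of order at most 2 with central reduction is central. They have the same Brauer datum in characteristic zero. Apply Proposition 4.1 and (F2). ∎

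## 6. Classical groups

We prove Theorem B and the entries of Table 1 for classical groups.

In type $A$ they follow from the Brauer–Nesbitt theorem and (F6). For $p=2$, the bijective isogeny from type $B$ to type $C$ lets us omit type $B$.

Let $V$ be the natural symplectic or orthogonal module. Homomorphisms from $\Gamma$ to $SO(V)$ lift uniquely to $\mathrm{Spin}(V)$. Irreducibility means that $V$ has no nonzero totally singular submodule, where "singular" means isotropic in the symplectic case. We describe such modules; compare [LT].

*Suppose $V$ is symplectic or $p\neq2$.* Every irreducible submodule must be nondegenerate, and two isomorphic summands would contain a totally singular diagonal. So $V$ is an orthogonal sum of distinct irreducibles of the appropriate kind. Conversely, every such sum qualifies, and it is unique up to isometry.

*Suppose $V$ is orthogonal of dimension at least 4 and $p=2$.* On an isotropic subspace the quadratic form is semilinear. So an irreducible submodule is either nondegenerate or a nonsingular line. If no nonsingular vector is fixed, the preceding argument gives $V=\mathbf4$.

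If a nonsingular vector $v$ is fixed, its stabilizer in $SO(V)$ maps bijectively onto $Sp(v^\perp/v)$. The module $v^\perp/v$ has no nonzero isotropic submodule. Otherwise the quadratic form would have a nonzero kernel on the preimage of that submodule. Thus $v^\perp/v$ is a sum of distinct modules among $\mathbf2,\mathbf2',\mathbf4$.

Conversely, for such a sum, a nonzero totally singular submodule of $V$ must be a line not orthogonal to $v$. One exists exactly when $v^\perp/v$ has a nondegenerate invariant quadratic form. So the sum gives an irreducible homomorphism exactly when it involves $\mathbf2$ or $\mathbf2'$. It determines $V$ up to isometry.

For a general cr homomorphism, a minimal Levi subgroup gives
$$V=(U\oplus U^*)\perp V_0,$$
where $U$ is semisimple and totally singular, and $V_0$ is zero or of the kind just described. The composition factors of $V$ of odd multiplicity determine $V_0$; for $p=2$ use only the nontrivial ones. The remaining factors determine $U$. So the Brauer datum determines the homomorphism up to the full isometry group.

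In type $D$ we must still pass from $O(V)$ to $SO(V)$. If $V$ has a composition factor of odd dimension, it has an odd-dimensional nondegenerate summand (for $p\ne2$) or a fixed nonsingular vector (for $p=2$). The centralizer then meets $O(V)\setminus SO(V)$, so the class does not split.

Otherwise some $g\in\Gamma$ of order prime to $p$ has no eigenvalue 1 on $V$. Take $g=-1$ if it acts nontrivially, and $g=c$ otherwise. The difference of the half-spin characters at $\psi(g)$ is $\pm\prod(t_i^{1/2}-t_i^{-1/2})\neq0$, where the $t_i^{\pm1}$ are the eigenvalues on $V$. So the two $SO(V)$-classes have different Brauer data.

This proves Theorem B. Counting the allowed sums of modules in (F6) gives the classical rows of Table 1.

## 7. Exceptional groups

Let $p\in\{2,3,5\}$. By Proposition 5.2, every irreducible homomorphism is the reduction of one in Table 2 or its twist.

If the reduction in $H$ is reducible, it centralizes a nontrivial torus, so the reduction in $G$ is reducible. By §6, only the following *candidates* remain.

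- For $p=2$: the two homomorphisms $(\mathbf2,\mathbf2')$, $(\mathbf2',\mathbf2)$ in $G_2$, and $\mathbf4+\mathbf5$ in $F_4$. The module $\mathbf1+\mathbf3+\mathbf5$ is excluded because its reduction contains $\mathbf2'$ twice.
- For $p=3$: all four in $G_2$, the two in $A_2\tilde A_2\subset F_4$, and the two in $E_6$.
- For $p=5$: those in $G_2$ and $F_4$. In each group they share one Brauer datum.

For $p=2,3$, distinct candidates have distinct classes of order 5.

Let $\psi$ be admissible and cr, and let $L$ be a minimal Levi subgroup containing its image. Its components in the simple factors of $L_{\rm der}$ are irreducible. We write $a,b,c$ also for their images under $\psi$. The trivial homomorphism is recognized by its Brauer datum, so we omit it from the lists below.

For each $p$ we prove Theorem B and show that no candidate shares its Brauer datum with a homomorphism having $L\ne\tilde G$. The candidates are then irreducible, which completes Table 1.

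### 7.1. Characteristic 5

**Lemma 7.1.** Let $h$ be a cocharacter of a maximal torus of $\tilde G(\mathbb C)$ with $\langle\alpha,h\rangle\in\{0,\pm2,\pm4,\pm6,\pm8\}$ for every root $\alpha$. Among such cocharacters, $h$ is determined up to the Weyl group by the classes of $h(e^{2\pi i/4})$ and $h(e^{2\pi i/6})$.

*Proof.* For integers $m$ with $|m|\le4$, no integer lies strictly between $m/2$ and $m/3$. Hence $h/4$ and $h/6$ lie in a common closed alcove. Move it to the fundamental alcove by the affine Weyl group. The resulting points $v,w$ are determined by the two classes, and $h$ is Weyl conjugate to $12(v-w)$. ∎

Fix an embedding $\Gamma\subset SL_2(\mathbb C)$, and suppose $L\ne\tilde G$. By §6, $\psi$ is the reduction of $\Phi|_\Gamma$ for a homomorphism $\Phi:SL_2\to L(\mathbb C)$ whose nilpotent orbit has Bala–Carter label built from
$$A_1,\ A_2,\ A_3,\ A_4,\ B_2,\ C_3(a_1),\ D_4(a_1),$$
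allowing short root factors. The orbit is even, since $\Phi(-1)$ is central. By the tables in [CM, §8.4], the nonzero even orbits with such labels are:

- none in $G_2$;
- $A_2,\tilde A_2$ in $F_4$;
- $A_2,\ 2A_2,\ D_4(a_1),\ A_4$ in each of $E_6,E_7,E_8$;
- also $(3A_1)'',\ A_2+3A_1,\ (A_3+A_1)'',\ A_3+A_2+A_1,\ A_4+A_2$ in $E_7$;
- also $D_4(a_1)+A_2,\ A_4+A_2$ in $E_8$.

In each case the weighted Dynkin diagram gives the highest root weight at most 8. The same holds for the even orbits $G_2(a_1)$ and $F_4(a_3)$. Lemma 7.1, applied to $a$ and $-b$, shows that all these orbits have different Brauer data.

It follows that the reductions for $G_2(a_1)$ and $F_4(a_3)$ are irreducible. With Corollary 5.3 for $L=\tilde G$, this proves both assertions for $p=5$.

### 7.2. Characteristic 2

Let $\zeta^{\pm1}$ be the eigenvalues of $c$ on $\mathbf2$. Let $q$ be the Weyl invariant quadratic form on the coroot lattice with value 1 on short coroots. If $c$ is conjugate to $\lambda(\zeta)$, then $q(c):=q(\lambda)\bmod5$ is a class invariant. It is additive over the simple factors of $L$.

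**Type $G_2$.** Up to $\iota$, the composition factors on the 7-dimensional Weyl module are:

- $\mathbf2,\mathbf2,\mathbf1,\mathbf1,\mathbf1$ for $L=A_1$;
- $\mathbf2,\mathbf2,\mathbf2',\mathbf1$ for $L=\tilde A_1$;
- $\mathbf4,\mathbf2,\mathbf1$ for the candidates.

These distinguish all six homomorphisms.

**Type $F_4$.** Using the roots $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, one finds the following root systems for the centralizers. For $B_2$ we indicate the four-dimensional module.

| $L$ | Centralizer of $b$ | Centralizer of $c$ | $q(c)$ |
|---|---|---|---|
| $A_1$ | $C_3$ | $C_3$ | $\pm1$ |
| $B_2$, on $\mathbf4$ | $C_3$ | $B_2$ | $0$ |
| $B_3$ | $C_3$ | $A_1\tilde A_2$ | $\pm2$ |
| $\tilde A_1$ | $B_3$ | $B_3$ | $\pm2$ |
| $B_2$, on $\mathbf2+\mathbf2'$ | $B_3$ | $B_2$ | $0$ |
| $C_3$ | $B_3$ | $A_2\tilde A_1$ | $\pm1$ |
| $A_1\tilde A_1$ | $A_2\tilde A_2$ | $A_1\tilde A_2$ or $A_2\tilde A_1$ | $\pm1\pm2$ |
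| candidate | $A_2\tilde A_2$ | $B_2$ | $0$ |

The centralizers distinguish the rows, and $q(c)$ distinguishes the homomorphisms within each row.

**Type $E$.** Regard $\tilde G$ as the derived group of a Levi subgroup of $E_8$, and write $d(g)=\dim Z_{E_8}(g)$.

The factors of $L$ have types $A_1,A_3,D_4,D_5$. Every such Levi subgroup of $E_8$ is conjugate into the Levi subgroup $D_7$, so we can compute in $D_8$. We realize $A_1$ as $SL_2\subset GL_2$, one factor $A_3$ as $\mathrm{Spin}_6$, and a second as $SL_4$. In $4A_1$, two of the factors form $\mathrm{Spin}_4$.

Say that $c$ has type $(r,s)$ if $\zeta$ and $\zeta^2$ have multiplicities $r$ and $s$ on the 16-dimensional module. With $m=8-r-s\ge1$, counting roots gives
$$d(c)=r^2+s^2+m(2m-1)+2^{m-1}\nu .$$
Here $\nu$ is the number of sign choices for which a sum of $r$ terms $\pm1$ and $s$ terms $\pm2$ vanishes modulo 5. The same formula, with $s=0$ and modulus 3, computes $d(b)$.

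The composition factors $\mathbf2,\mathbf2',\mathbf4$ contribute $(1,0),(0,1),(1,1)$ to the type of $c$. Each contributes $(1,0)$ to the type of $b$. Up to interchanging $r$ and $s$, we obtain Table 3.

*Table 3.*

| $L$ | $d(b)$ | Type of $c$ | $d(c)$ |
|---|---|---|---|
| $A_1$ | 134 | (2,0) | 134 |
| $A_3$ | 134 | (1,1) | 68 |
| $D_4$ | 134 | (2,1) | 82 |
| $2A_1$ | 92 | (4,0); (2,2) | 92; 68 |
| $A_3+A_1$ | 92 | (3,1) | 54 |
| $D_4+A_1$ | 92 | (4,1); (3,2) | 64; 52 |
| $2A_3$ | 92 | (3,3) | 48 |
| $3A_1$ | 86 | (6,0); (4,2) | 82; 54 |
| $A_3+2A_1$ | 86 | (5,1); (3,3) | 52; 48 |
| $D_5$ | 86 | (2,2) | 68 |
| $4A_1$ | 80 | (4,1); (5,1), (3,2); (3,3), (5,0) | 64; 52; 48 |
| $D_5+A_1$ | 80 | (4,2) | 54 |

So the Brauer datum determines the type of $L$. The type determines $L$ up to conjugacy, except for $3A_1$ and $A_3+A_1$ in $E_7$.

A factor $A_1$ contributes $1$ or $-1$ to $q(c)$, according as it carries $\mathbf2$ or $\mathbf2'$. The two homomorphisms to $D_4$ contribute $\pm2$. The unique ones to $A_3$ and $D_5$ contribute 0. Hence, for each $L$ in Table 3, $q(c)$ determines $\psi$ up to permuting the factors $A_1$.

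Two orthogonal roots in an irreducible simply laced system are interchanged by its Weyl group. Apply this in the subsystem orthogonal to the other factors of $L$. That subsystem is:

- the whole system, for $2A_1$;
- $A_5$, $D_6$ or $E_7$, for $3A_1$;
- $D_6$ for $4A_1\subset E_8$, and $D_5$ for $A_3+2A_1\subset E_8$.

So the normalizer of $L$ induces all permutations of the factors $A_1$, except possibly for $4A_1$ and $A_3+2A_1$ in $E_7$.

**The remaining cases in $E_7$.** Use Bourbaki's numbering. Consider an element of the product of the groups $SL_2$ at the nodes $1,2,5,7$, whose components have Brauer traces $u_1,u_2,u_5,u_7$.

The 56-dimensional module restricts to $A_1^3D_4$ as $2\otimes2\otimes2$ plus three summands $2\otimes8$. Here $A_1^3$ has nodes $2,5,7$, and node 1 lies in $D_4$. So our element has Brauer trace
$$\tau=u_2u_5u_7+(2u_1+4)(u_2+u_5+u_7).\tag3$$
Put $\varphi=\zeta+\zeta^{-1}$ and $\varphi'=\zeta^2+\zeta^{-2}$, lifted to characteristic zero. Then $\varphi+\varphi'=\varphi\varphi'=-1$.

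For the two classes $3A_1$, with nodes $\{2,5,7\}$ and $\{1,5,7\}$, formula (3) gives $\tau(b)=-25$ and $\tau(b)=2$.

For the two classes $A_3+A_1$, with nodes $\{2,5,6,7\}$ and $\{1,5,6,7\}$, it gives $\tau(c)=7u-8$ and $\tau(c)=2u+2$, with $u\in\{\varphi,\varphi'\}$. So these classes are distinguished too.

For $4A_1$, the nodes $2,5,7$ are permuted by the Weyl group of the $A_5$ with nodes $\{2,4,5,6,7\}$, which fixes node 1. Up to these permutations and $\iota$, the possibilities are:

| $(u_2,u_5,u_7;u_1)$ | $\tau(c)$ |
|---|---|
| $(\varphi,\varphi,\varphi;\varphi)$ | $8\varphi+5$ |
| $(\varphi,\varphi,\varphi;\varphi')$ | $14\varphi-7$ |
| $(\varphi,\varphi,\varphi';\varphi)$ | $-\varphi-2$ |
| $(\varphi,\varphi,\varphi';\varphi')$ | $5\varphi-4$ |

These values and their Galois conjugates are eight distinct numbers. The last two rows and their conjugates also distinguish the four homomorphisms to $A_3+2A_1$. This finishes $p=2$.

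### 7.3. Characteristic 3

By Corollary 5.3, it suffices to show that the Brauer datum determines $L$ up to conjugacy, with the candidates listed under $L=\tilde G$.

The component of $\psi(-1)$ is trivial in factors $A_2,A_3,B_3,D_4,E_6$. It is nontrivial in factors $A_1,A_5,B_2,C_3,D_5$. For linear and symplectic factors this follows from (F6). For $B_3,D_4,D_5$, the eigenvalue $-1$ of $a$ on the natural module has multiplicity $4,4,6$, respectively. The centre of $E_6$ has odd order. No other factors occur in proper Levi subgroups $L$.

**Type $G_2$.** Here $\psi(-1)=1$, so every nontrivial $\psi$ is irreducible.

**Type $F_4$.** A proper $L$ has type $A_2$, $\tilde A_2$ or $B_3$. The centralizer of $c$ has type $C_3$ in the first case and $B_3$ in the second. In the third it has type $B_2$ or $A_1\tilde A_2$. For the candidates it has type $A_2\tilde A_1$. So the four cases are distinguished.

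**Type $E$, with $\psi(-1)=1$.** The group $L$ has one or two simple factors. In each, the component of $a$ is conjugate to $\alpha^\vee(-1)$ for a root $\alpha$. Writing $a=\lambda(-1)$, the class invariant $q(\lambda)\bmod2$ therefore detects the number of factors.

The values of $d(c)$ come from Table 3. Indeed, in a factor $A_2$ the element $c$ lies in a root $SL_2$. For the candidates in $E_6$ it lies in $3A_1$ and has type $(4,2)$ or $(2,4)$.

- With one factor: $A_2$ gives 134, $A_3$ gives 68, $D_4$ gives 82, and $E_6$ gives 54.
- With two factors: $2A_2$ gives 92 or 68, $A_3+A_2$ gives 54, $D_4+A_2$ gives 64 or 52, and $2A_3$ gives 48.

So the type of $L$ is determined. Each of these types is a single class of Levi subgroups in any $E_n$ in which it occurs.

**Type $E_7$, with $\psi(-1)\ne1$.** Here $\psi(-1)=\alpha_2^\vee(-1)\alpha_5^\vee(-1)\alpha_7^\vee(-1)$. Take $L$ standard. Then $\psi(-1)$ is also the product of the $\alpha^\vee(-1)$ over the following nodes: the node of each $A_1$, the first, third and fifth nodes of each $A_5$, and the two spin nodes of each $D_5$.

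These nodes must be exactly $2,5,7$, which leaves four cases.

| Nodes of $L$ | Type | $d(c)$ |
|---|---|---|
| 2, 5, 7 | $3A_1$ | 82 or 54 |
| 1, 2, 3, 5, 7 | $A_2+3A_1$ | 64, 52 or 48 |
| 2, 4, 5, 6, 7 | $A_5$ | 68 |
| 1, 2, 3, 4, 5, 7 | $D_5+A_1$ | 54 |

Only the value 54 is repeated. In the first row with $d(c)=54$, formula (3) gives $\tau(c)=7u-8$ with $u\in\{\varphi,\varphi'\}$. In the last row we may take $(u_1,u_2,u_5,u_7)=(\varphi,2,\varphi',u)$, which gives $\tau(c)=2u+2$. These values differ.

This finishes $p=3$. Theorem B passes to products of simple groups, so Theorems B and C are proved. ∎

## 8. Proof of Theorem A

By Theorem B and Lemma 3.1, the Brauer datum defines an injection from the classes of cr homomorphisms of type $C$ into $\mathcal S(C)/Z^\circ$. This gives the upper bound.

Suppose $C$ is regular. We show that the injection is surjective. For $p=0$ this is Proposition 4.3, so let $p>0$ and take $(K_2,K_3,K_5)\in\mathcal S(C)$.

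For $n\ne p$, lift $K_n$ to the corresponding class of elements of order prime to $p$ in characteristic zero. If $n=p$, then $K_p$ consists of one central element. Lift it to a central element $z$ of the same order, and take the class of $z\,t_{\tilde G}$.

The three lifted classes have dimensions $\delta_n=\dim C_n$, so they lie over a regular triple. By Proposition 4.3 they contain elements with product 1. These elements generate a finite group, since their images in $G$ satisfy the relations of $\mathcal A$.

Its reduction gives a triple in $\tilde G(k)$ with product 1 and semisimple parts in the $K_n$. The image of this triple in $G$ defines a cr homomorphism of type $C$. The admissible lift of that homomorphism differs from the triple by an element of $Z^\circ$. So its Brauer datum lies in the orbit of $(K_2,K_3,K_5)$, proving surjectivity.

The last assertion of Theorem A is Proposition 5.2 for $p\in\{2,3,5\}$, and (F3) otherwise. ∎
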